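\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Aut{\operatorname{Aut}}
\def\SAut{\operatorname{SAut}}
\def\Pic{\operatorname{Pic}}
\def\Spec{\operatorname{Spec}}
\def\AffCone{\operatorname{AffCone}}
\def\Eff{\operatorname{\overline{NE}}}
\def\supp{\operatorname{supp}}
\def\ord{\operatorname{ord}}
\def\gr{\operatorname{gr}}
\def\Div{\operatorname{div}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\G{{\mathbb G}}
\def\A{{\mathbb A}}
\def\K{{\mathbb K}}
\def\tY{\widetilde Y}

\begin{document}

\title{Flexibility of affine cones over singular del Pezzo surfaces with arbitrary polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

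\begin{abstract}
We prove that the affine cone over a singular Du Val del Pezzo surface of degree at least~3, polarized by any ample divisor, is flexible if and only if all singular points of the surface are of type~A.
\end{abstract}

\maketitle

\section{Introduction}
We work over an algebraically closed field $\K$ of characteristic zero. A smooth point of an affine variety $X$ is \emph{flexible} if the velocity vectors of the $\G_a$-actions on $X$ span the tangent space at this point. The variety is \emph{flexible} if all its smooth points are flexible, and \emph{generically flexible} if at least one of them is. In this paper we determine which affine cones over singular del Pezzo surfaces of degree $\ge3$ are flexible. Our del Pezzo surfaces have at most Du Val singularities.

The $\G_a$-actions on $X$ correspond to the locally nilpotent derivations of $\K[X]$, and they generate a subgroup $\SAut X\subset\Aut X$. Flexibility is a transitivity property of this group.

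\begin{theorem}[{\cite[Theorems 0.1 and 2.2]{AFKKZ}}]
An affine variety $X$ of dimension $\ge2$ is generically flexible if and only if $\SAut X$ has an open orbit, and flexible if and only if this orbit is the whole smooth locus. The action on the open orbit is $m$-transitive for every $m$.
\end{theorem}

Cones over smooth del Pezzo surfaces of degree $\ge6$ are flexible by \cite{AKZ}. Perepechko \cite{P13} proved flexibility for all polarizations in degree~5 and for a subcone of polarizations in degree~4, and Park and Won \cite{PW} completed degree~4. For generic flexibility in lower degrees see \cite{P21,KP,P23}. Much less is known about singular surfaces. The existence of a $\G_a$-action is decided in \cite{CPW} for anticanonical cones and is studied in \cite{Saw1,Saw2,BV} for other polarizations. Won \cite{Won} proved flexibility for a part of the ample cone of a quartic surface with an $A_1$-point. Kim, Lee and Sawahara \cite{KLS} considered general blowups of $\PP(1,1,m)$. The Du Val surfaces among these have a single $A_1$-point, and for them they obtained flexibility in degree $\ge5$ and generic flexibility in degrees 4 and~3.

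We treat all singularity types and all polarizations. For a singular del Pezzo surface $Y$ of degree $\ge3$ and any ample divisor, the cone is flexible if and only if all singularities of $Y$ are of type~A (Theorem~\ref{main}). The obstruction is general: a cone over a normal projective surface with a non-cyclic quotient singularity is never flexible (Theorem~\ref{obstruction}). In degrees 1 and~2 our positive result is weaker. If the singularities are of type~A and the anticanonical cone admits a $\G_a$-action, then every cone is generically flexible (Theorem~\ref{low}).

We do not subdivide the ample cone. We fix an anticanonical cycle of rational curves and represent the polarization by a divisor whose multiplicities along the cycle are as large as possible. The complement of this divisor turns out to have a completion by a chain of rational curves, and so it carries two $\A^1$-fibrations, as in the work of Gizatullin \cite{Giz}. Such surfaces need not be homogeneous \cite{Kov}, and the lines through a singular point require separate arguments. For anticanonical cycles in general see \cite{Loo}. The proof of the obstruction adapts the filtration method of Makar-Limanov \cite{ML} and Derksen \cite{Der}.

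\section{Flexibility of affine cones}
Let $Y$ be a normal projective surface and $H$ an ample Cartier divisor on $Y$. Put $R=\bigoplus_{m\ge0}R_m$, where $R_m=H^0(Y,mH)$, and $X=\AffCone_HY=\Spec R$. The projection $\pi\colon X\setminus\{0\}\to Y$ is a $\G_m$-bundle.

\begin{definition}
An open subset of $Y$ is \emph{$H$-polar} if it equals $Y\setminus\supp D$ for an effective $\QQ$-divisor $D\sim_\QQ H$, see \cite{KPZ}. Two points of $Y$ are \emph{linked} if they are joined by a finite chain of orbits of $\G_a$-actions on $H$-polar open subsets. A point is \emph{good} if the points linked to it are dense in $Y$.
\end{definition}

An $H$-polar subset is affine, and its non-empty principal open subsets are again $H$-polar. The following criterion is a variant of those in \cite{P13,MPS,P21}.

\begin{theorem}\label{criterion}
Suppose that there are two distinct effective $\QQ$-divisors $D,D'\sim_\QQ H$ such that the complement of each of them carries two $\G_a$-actions with generically independent vector fields. Then $\SAut X$ has an open orbit, and this orbit contains $\pi^{-1}(p)$ for every good point $p$.
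\end{theorem}
\begin{proof}
Let $U=\{f\ne0\}$ be $H$-polar, where $f\in R_m$. The map $(\pi,f)\colon\pi^{-1}(U)\to U\times\G_m$ is finite and \'etale. Hence a $\G_a$-action on $U$ lifts uniquely to an action on $\pi^{-1}(U)$ that preserves $f$, and the lift commutes with $\G_m$. Multiplying its derivation by a high power of $f$, we obtain a homogeneous action on $X$ with the same orbits in $\pi^{-1}(U)$. Let $G$ be the group generated by all such actions. It is normalized by $\G_m$.

Choose $f,f'\in R_m$ with divisors $mD$ and $mD'$. They are algebraically independent. At a general point of $X$ the lifted vector fields span both planes $\ker df$ and $\ker df'$, hence the tangent space. The orbits of $G$ are locally closed \cite[Proposition~1.3]{AFKKZ}, so $G$ has an open orbit $O$. This orbit is stable under $\G_m$. Therefore $O=\pi^{-1}(\pi(O))$, and the open set $\pi(O)$ contains every point linked to one of its points. In particular, it contains all good points.
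\end{proof}

\begin{theorem}\label{obstruction}
If $Y$ has a non-cyclic quotient singularity, then for every $H$ the cone $X$ contains an $\SAut X$-invariant prime divisor. In particular, $X$ is not flexible.
\end{theorem}
\begin{proof}
Let $s\in Y$ be of type $\A^2/\Lambda$, where $\Lambda\subset\mathrm{GL}_2$ is non-cyclic and contains no reflections. The order of vanishing at the origin of $\A^2$ defines a valuation $v$ on $\mathcal O_{Y,s}$ with graded ring $A=\K[\A^2]^\Lambda$. The ring $A$ has no non-zero locally nilpotent derivation, because a normal affine surface with a non-trivial $\G_a$-action has only cyclic quotient singularities \cite{Miy}. Let $Y'\to Y$ extract the divisor of $v$. Let $\Theta$ be the rational multiple of this divisor for which $I_j=\{v\ge j\}$ is the direct image of $\mathcal O_{Y'}(-\lceil j\Theta\rceil)$. Put
\[
\tau=\sup\{t\mid H-t\Theta\text{ is ample on }Y'\}>0.
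\]
A trivialization of $H$ at $s$ gives inclusions $R\subset\mathcal O_{Y,s}[u]$ and $\gr R\subset A[u]$. Here $\gr R$ is bigraded by the degree $m$ and the value $j$ of $v$.

Let $g\in\gr R$ be a non-zero element of bidegree $(m,j)$ with $0<j<\tau m$. Then $mH-j\Theta$ is ample. For fixed $m'\in\ZZ$ and $j'\ge0$, Serre vanishing on $Y'$ gives
\[
H^1\bigl(Y,I_{j'+1+kj}((m'+km)H)\bigr)=0
\]
for all large and divisible $k$. Thus $A_{j'}u^{m'}g^k\subset\gr R$, that is, $(\gr R)_g=A[u^{\pm1}]_g$.

Let $\delta\ne0$ be a bihomogeneous locally nilpotent derivation of $\gr R$. If $\delta g=0$, then $\delta$ extends to $A[u^{\pm1}]_g$ and kills the unit $u$. Multiplying $\delta$ by a power of $g$ and giving $u$ a general value, we get a non-zero locally nilpotent derivation of $A$, which is impossible. Nor can $\delta$ kill an element $g_0\neq0$ with $j=0<m$. Indeed, $\ker\delta$ has transcendence degree~2, so it contains a bihomogeneous $g_1\ne0$ with $j>0$, and we could take $g=g_0^Ng_1$. Hence all bidegrees occurring in $\ker\delta$ satisfy $j\ge\tau m$.

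Now let $\partial\ne0$ be any locally nilpotent derivation of $R$. For an irrational $t\in(0,\tau)$ consider the degree function $\deg_t\sum f_m=\max_m(tm-v(f_m))$. Its graded ring is $\gr R$. The derivation $\partial$ has finitely many homogeneous components. Each of them lowers $v$ by at most one, since derivations of $\A^2/\Lambda$ lift to $\A^2$. So $\deg_t\partial f-\deg_tf$ attains a maximum, and $\partial$ induces a derivation $\delta$ as above, which kills the leading forms of the elements of $\ker\partial$. It follows that $\deg_t\le0$ on $\ker\partial$. Letting $t$ tend to $\tau$, we obtain
\[
\ker\partial\subset R'=\bigoplus_{m\ge0}\{f\in R_m\mid v(f)\ge\tau m\}.
\]

Recall that $\ker\partial$ is algebraically closed in $R$ and has transcendence degree~2. If $(H-\tau\Theta)^2=0$, then $\dim R'_m=o(m^2)$ and $R'$ has transcendence degree $\le2$. Then all such $\partial$, if there are any, have the same kernel, and the assertion follows. Otherwise the Nakai--Moishezon criterion for real classes gives a curve $C\subset Y'$ with $(H-\tau\Theta)\cdot C=0$. This curve is not exceptional, and $\tau$ is rational. Any two elements of $R'_m$ are proportional along $C$. So the restriction of $R'$ to the cone $\widehat C\subset X$ over the image of $C$ has transcendence degree $\le1$. Therefore every $\ker\partial$ contains a non-zero function vanishing on $\widehat C$, and $\widehat C$ is invariant.
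\end{proof}

If $H$ is very ample, then $X$ is the normalization of the cone over the embedding given by $|H|$, and the two coordinate rings agree in large degrees. The actions in the proof of Theorem~\ref{criterion} descend to that cone, and every action on it lifts to $X$. So our results hold for it as well.

\section{Anticanonical cycles}
From now on $Y$ is a del Pezzo surface of degree $d$, and $\tY$ is its minimal resolution. By a \emph{cycle} on a smooth surface we mean a reduced anticanonical divisor $B$ that consists of smooth rational curves meeting transversally in cyclic order. Curves not contained in $B$ are called \emph{interior}. By adjunction, a negative interior curve is either a $(-1)$-curve that meets $B$ once, away from the nodes, or a $(-2)$-curve disjoint from $B$. Blowing up a node or contracting an interior $(-1)$-curve turns a cycle into a cycle.

Let $(S,B)$ be obtained from a cycle on $\tY$ by blowing up nodes, so that $B$ has at least three components. Let $\psi\colon S\to Y$ be the natural morphism. We write $H$ also for $\psi^*H$. An effective $\QQ$-divisor $D\sim_\QQ H$ on $S$ is a pullback from $Y$. Its support is connected, and $S\setminus\supp D=\psi^{-1}(U)$ for an $H$-polar subset $U\subset Y$. As $U$ is affine, $D$ meets every interior $(-1)$-curve.

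\begin{definition}
An effective $\QQ$-divisor $D\sim_\QQ H$ on $S$ is \emph{admissible} if
\begin{enumerate}
\item[(i)] its interior components have negative definite intersection matrix;
\item[(ii)] its components are linearly independent in $\Pic S\otimes\QQ$;
\item[(iii)] some component of $B$ is not contained in $D$.
\end{enumerate}
\end{definition}
These conditions are preserved by blowing up nodes of $B$.

\subsection{Cylinders}\label{cylinders}
Let $D$ be admissible. Contract interior $(-1)$-curves of $D$ as long as possible, and call the resulting surface $W$. The image of $\supp D$ is connected, and it contains a component of $B$ because $D$ is big. By (i), any remaining interior component would be a $(-2)$-curve disjoint from $B$. Hence there are none, and the image is a subchain $T=T_1+\dots+T_r$ of $B$. In particular, the components of $B$ in $D$ form a chain, and the interior components of $D$ do not meet the other components of $B$. We have $W\setminus T\cong\psi^{-1}(U)$, and $T$ is not negative semidefinite. Let $T_0$ and $T_{r+1}$ be the components of $B$ adjacent to $T$. They may coincide.

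Put $m_0=0$, $m_1=1$ and $m_{i+1}=-m_{i-1}-T_i^2m_i$. Then $m_{i+1}$ is the determinant of minus the intersection matrix of $T_1,\dots,T_i$, so there is a first $j\le r$ with $m_{j+1}\le0$. Consecutive terms are coprime, and blowing up $T_j\cap T_{j+1}$ inserts the term $m_j+m_{j+1}$. By the Euclidean algorithm we may assume that $m_{j+1}=0$ and $m_j=1$, the new curves being included in $T$. Then $F_\infty=\sum_{i\le j}m_iT_i$ is nef, $F_\infty^2=0$ and $-K_W\cdot F_\infty=2$. So $F_\infty$ is a fiber of a $\PP^1$-fibration with sections $T_0$ and $\Sigma=T_{j+1}$. We have $\Sigma\subset T$, since $T$ is not semidefinite. After blowing up $\Sigma\cap T_0$ if necessary, the remaining components of $B$ form a non-empty chain. It lies in another fiber $F_0$. Let $\Gamma$ be its component that meets $T_0$.

All other fibers are irreducible. Indeed, a reducible one would contain a $(-1)$-curve disjoint from $\Sigma$, and hence from $T$. A function $x$ with divisor $F_0-F_\infty$ is regular on $U$, and
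\[
U\cap\{x\ne0\}=\Spec\K[x^{\pm1},z]
\]
is an $H$-polar cylinder. We choose $z$ so that $T_0=\{z=0\}$ and $\ord_\Gamma z=0$. Reading the chain $T$ from the other end, we obtain a second function $x'$ and a second fiber $F'_\infty$.

Finally, perform the same blowups of nodes on $S$ and put $D^+=D+a\Div x$, where $a>0$ is the largest number for which this divisor is effective. All components of $D^+$ except $\Sigma$ lie in fibers. By (ii), the only whole fiber in $D$ is $F_\infty$, so the only whole fiber in $D^+$ is $F_0$. Since $F_0$ contains a component of $B$, and $T_0\not\subset D^+$, the divisor $D^+$ is admissible.

\begin{proposition}\label{chart}
Let $D$ be admissible.
\begin{enumerate}
\item The hypothesis of Theorem~\ref{criterion} is satisfied.
\item The set $\{x=x'=0\}\subset U$ is finite, and all other points of $U$ are good.
\item A component of $B$ that is neither contained in $D$ nor contracted by $\psi$ is $T_0$ or $T_{r+1}$. Its points other than the nodes of $B$ are good.
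\item Suppose that no interior component of $F_0\subset W$ meets $\Gamma$. Let $G$ be either $\Gamma$ or an interior component of $F_0$ with $\ord_Gz=-1$. If $G$ defines a curve in $U$, then all points of this curve are good.
\end{enumerate}
\end{proposition}
\begin{proof}
The fibers $F_\infty$ and $F'_\infty$ are distinct, since only the second one contains $T_r$. By (ii) they are not linearly equivalent. Hence $F_\infty\cdot F'_\infty>0$.

(1) For large $N$ the field $x^N\partial/\partial z$ defines a $\G_a$-action on $U$. The function $x'$ gives a second, independent one. The same holds for $D^+\ne D$.

(2) The subchains $F_\infty$ and $F'_\infty$ meet, so they cover $T$. Thus one of $x,x'$ is non-constant on any given curve in $U$. Further, $x'$ is non-constant on each fiber of the cylinder $\{x\ne0\}$. So this fiber meets almost all fibers of the cylinder $\{x'\ne0\}$, and its points are good. The same is true with $x$ and $x'$ exchanged.

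(3) Such a component meets $T$, because $U$ is affine. The section $T_0$ meets $F_0$ and $F_\infty$ at nodes of $B$, so its other points lie in $\{x\neq0\}$. Likewise for $T_{r+1}$.

(4) Put $\omega=dx\wedge dz/(xz)$. A $2$-form with divisor $-B$ is proportional to $x^az^b\omega$ for some integers $a,b$. Since $\omega$ has at most simple poles, $x^az^b$ vanishes on no component of $B$. Looking at $T_0$ and $\Sigma$ we get $b=0$, and then $a=0$. So $\Div\omega=-B$. The contraction of $\omega$ with $\partial=\partial/\partial z$ is $-dx/(xz)$. Therefore, for a component $G'$ of $F_0$,
\[
\ord_{G'}\partial=-\ord_{G'}z\quad\text{if }G'\subset B,\qquad
\ord_{G'}\partial=-\ord_{G'}z-1\quad\text{otherwise.}
\]
By assumption, the components of $F_0$ other than $\Gamma$ can be contracted to a single point of $\Gamma$. This point lies on the image of $\Sigma$, so $z$ has a pole along each of these components. Hence $\partial$ is regular on $U$ and does not vanish identically on $G$. Orbits of $\G_a$ on an affine variety are closed, so the curve in question is one orbit. It contains good points by (2).
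\end{proof}

\subsection{Polarity condition}\label{polarity}
Let $B_1,\dots,B_N$ be the components of $B$. The cycle supports a nef and big divisor of class $-\psi^*K_Y$. Thus $-K_S$ is big and $S$ is a Mori dream space \cite{TVV}: the cone $\Eff(S)$ is generated by finitely many curves, and nef divisors are semiample. Consider the rational polytope
\[
Q=\Bigl\{c\in\RR_{\ge0}^N\;\Big|\; H-\sum c_iB_i\in\Eff(S)\Bigr\}.
\]
It contains a point with positive coordinates, since $H$ is big. We also write $c(B_i)$ for $c_i$. A point of $Q$ is \emph{maximal} if it maximizes a linear form whose coefficients are all positive.

\begin{proposition}\label{polytope}
\leavevmode
\begin{enumerate}
\item A maximal vertex of $Q$ is the vector of multiplicities along $B$ of an effective $\QQ$-divisor $D\sim_\QQ H$ satisfying \textup{(i)} and \textup{(ii)}.
\item Suppose that the $B_i$ with $i\notin J$ support a big divisor. Then there is $w\in\RR^N$, with $w_i=1$ for $i\in J$, that has the following property. If a linear form $\ell$ satisfies $\ell(w)>0$, then every point of $Q$ maximizing $\ell$ has a zero coordinate.
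\item If $B-B_i$ supports a big divisor, then there is an admissible divisor whose multiplicity along $B_i$ equals $\max_Qc_i>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Write $H\sim_\QQ D=\sum c_iB_i+D^\circ$ with $D^\circ$ effective. By maximality, no effective $\QQ$-divisor equivalent to $D^\circ$ contains a component of $B$. If (i) fails, then $D^\circ\ge P$ for a non-zero nef effective $\QQ$-divisor $P$. By the Hodge index theorem $P\cdot B>0$. So either $P$ is big, or it is proportional to a fiber $F$ of a $\PP^1$-fibration. In the second case $F\cdot B=2<N$, and some $B_i$ lies in a fiber. In both cases $P$ is equivalent to an effective divisor containing some $B_i$, a contradiction.

By (i), a non-trivial linear relation among the components of $D$ involves a component of $B$. Adding small multiples of it to $D$ with both signs shows that $c$ is not a vertex. This proves (ii).

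(2) Let $\Delta$ be such a big divisor, and define $w$ by $\sum w_iB_i=\sum_{i\in J}B_i-m\Delta$ with $m\gg0$. Then $-\sum w_iB_i\in\Eff(S)$. If all coordinates of $c\in Q$ are positive, then $c+\varepsilon w\in Q$ for small $\varepsilon>0$.

(3) Take a vertex maximizing $c_i+\varepsilon\sum_kc_k$ for small $\varepsilon>0$, and apply (1) and (2).
\end{proof}

We shall check bigness as follows: a chain of curves supports a big divisor if it has a proper subchain that is not negative definite.

\section{Singular del Pezzo surfaces of degree at least 3}

\begin{theorem}\label{main}
Let $Y$ be a singular del Pezzo surface of degree $d\ge3$ with Du Val singularities, and let $H$ be any ample Cartier divisor on $Y$. The cone $\AffCone_HY$ is flexible if and only if all singular points of $Y$ are of type~A.
\end{theorem}

Necessity follows from Theorem~\ref{obstruction}. Assume that all singularities are of type~A. The smooth locus of the cone is the preimage of that of $Y$. By Theorem~\ref{criterion} and Proposition~\ref{chart}(1), it suffices to find an admissible divisor and to show that every smooth point of $Y$ is good. This is done in Sections \ref{general}--\ref{inner}.

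We use standard facts from \cite[Chapter~8]{Dol}. The anticanonical system embeds $Y$ as a cubic surface or as an intersection of quadrics. The lines on $Y$ correspond to the $(-1)$-curves on $\tY$, which we also call lines. The roots of $\Pic\tY$ form a subsystem of $E_6$, so they contain neither $A_6$ nor $A_3+A_2$. Fix a singular point $s$, and let $Z=e_1+\dots+e_n$ be the chain of $(-2)$-curves over it. Thus $n\le5$.

A line meets each exceptional chain at most once. Its self-intersection on $Y$ is $-1$ plus a term $i(k+1-i)/(k+1)$ for each chain of length $k$ that it meets in the $i$-th component. By the Hodge index theorem this number is at most $1/3$. So, after reversing the numbering if necessary, a line $E$ through $s$ is of one of three kinds:
\begin{enumerate}
\item[(a)] $E$ meets $e_n$, an end of exactly one other chain, and no further $(-2)$-curves;
\item[(b)] $E$ meets $e_n$ and no other $(-2)$-curve;
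\item[(c)] $n\ge3$, and $E$ meets $e_2$ and no other $(-2)$-curve.
\end{enumerate}

In cases (a) and (b) let $Z_E$ be the chain formed by $E$ and the exceptional chains that meet it. Then $Z_E^2=K_{\tY}\cdot Z_E=-1$. The Hodge index theorem gives $L\cdot Z_E\le1$ for every line $L\ne E$, so the effective class $-K_{\tY}-Z_E$ is nef. It has degree $d-1\ge2$, and hence no base points \cite[Theorem~III.1]{Har}. Its general member $C$ is a smooth rational curve with $C^2=d-3$, and $Z_E+C$ is a cycle.

\subsection{Points outside the lines through $s$}\label{general}
Let $p$ be a smooth point such that the line $sp$ is not contained in $Y$. By B\'ezout's theorem this line meets $Y\setminus\{s\}$ only in the reduced point $p$, and it does not lie in the tangent cone at $s$. So the hyperplanes containing it cut out a subsystem of $|-K_{\tY}-Z|$ whose base scheme is $p$. A general member $C$ is smooth and has $C^2=d-2>0$, so it is irreducible, and $Z+C$ is a cycle. If $n=1$, blow up one of its nodes.

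Proposition~\ref{polytope}(3) gives an admissible divisor containing $e_1$. It contains all curves over $s$, so it does not contain $C$. By Proposition~\ref{chart}(3) the point $p$ is good.

\subsection{Lines of kind (a)}\label{two}
Let $e'_1,\dots,e'_{n'}$ be the second chain, with $e'_1$ meeting $E$. Exchanging the two singular points, we may assume that $n\ge n'$. Take the cycle $Z_E+C$ and blow up the node $C\cap e_1$ and its successors on $C$, $k$ times in all. Call the new curves $\Gamma_1,\dots,\Gamma_k$.

The chain $B-\Gamma_k$ supports a big divisor. For $n\ge2$ it properly contains the semidefinite chain $e_n+E+e'_1$. For $n=n'=1$ its self-intersections are
\[
d-3-k,\ -2,\ -1,\ -3,\ \underbrace{-2,\dots,-2}_{k-1},
\]
and it contracts to a single curve with self-intersection $d-2>0$.

Let $D$ be an admissible divisor with the largest multiplicity along $\Gamma_k$. If $H-\varepsilon C$ is effective on $\tY$, then this multiplicity is at least $k\varepsilon$. If $C\not\subset D$, then it is at most $D\cdot C=H\cdot C$. So for large $k$ the divisor $D$ contains $C$, and hence all curves over the two singular points. Therefore $E\not\subset D$. The nodes of $B$ on $E$ lie over singular points, so by Proposition~\ref{chart}(3) all smooth points of $Y$ on $E$ are good.

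\subsection{Lines of kind (b) for $n\le4$}\label{negative}
We construct a cycle containing three lines and then move along the boundary of $Q$.

Let first $d=3$. Then $|-K_{\tY}-Z_E|$ is a conic bundle with sections $E$ and $e_1$. A reducible fiber is a chain $(-1,-2,\dots,-2,-1)$, or a chain $(-2,-1,-2)$, or a chain of three $(-2)$-curves with a $(-1)$-curve attached to the middle one. In the last two cases the $(-1)$-curve has multiplicity~2. So the fiber containing $e_2,\dots,e_n$, if $n\ge2$, has at most $n+1\le5$ components. As $\Pic\tY$ has rank~7, there is a reducible fiber containing no $e_i$. The sections $E$ and $e_1$ meet it in lines $L$ and $L'$ respectively, so it is of the first type. Together with $Z_E$ it forms an anticanonical divisor, whence $L\ne L'$. We obtain a cycle
\[
L,\quad C_0=E,\quad C_1=e_n,\ \dots,\ C_n=e_1,\quad C_{n+1}=L',\ \dots,\ C_m ,
\]
where $m\ge n+1$ and the $C_j$ with $j>n+1$ are $(-2)$-curves.

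Blow up $L\cap C_m$ and its successors on $L$, $k$ times in all, and call the new curves $C_{m+1},\dots,C_{m+k}$. We claim that for $0\le j<m+k$ the chain $B-C_j-C_{j+1}$ is not negative definite.
\begin{itemize}
\item For $j=0$ it contains the total transform of the chosen fiber.
\item For $0<j<m$ it contains the total transform of $L+E$.
\item For $j\ge m>n+1$ it contains the semidefinite chain $C_0+\dots+C_{n+1}$.
\item For $j\ge m=n+1$ contract $C_{m+k},\dots,C_{j+2}$. Then $L^2=n-1-j$, and $C_1,\dots,C_{j-1}$ are $(-2)$-curves. Contracting $C_0,\dots,C_{j-1}$ gives $L^2=n-1\ge0$.
\end{itemize}
Now blow up all nodes $C_j\cap C_{j+1}$, and let $(S,B)$ be the result. By the claim,
\begin{equation}\label{big}
\text{$B-B'-B''$ supports a big divisor for any adjacent components $B',B''$ of $B-L$.}
\end{equation}
For $d>3$ carry out this construction on the blowup of $\tY$ in $d-3$ general points. The exceptional lines do not meet $Z_E$, so they are interior. Contracting them preserves \eqref{big}.

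Let $\ell_t$, $0\le t\le1$, be the piecewise linear path of linear forms that passes through the coordinates of the consecutive components of $B-L$. Thus $\ell_0=c(E)$, $\ell_1=c(C_{m+k})$, and $\ell_{t_0}=c(L')$ for some $t_0\in(0,1)$. Put
\[
M=\Bigl\{(t,c)\in[0,1]\times Q\;\Big|\; c\text{ maximizes }\ell_t+\varepsilon\sum c_i\Bigr\}.
\]
This set is compact, and its fibers over $[0,1]$ are non-empty faces of $Q$. So it is connected. Choose $k$ large and then $\varepsilon>0$ small. Then $\ell_t(c)>0$ on $M$. For $t=1$ we have $c(C_{m+k})>H\cdot L$, and hence $c(L)>0$, as in Section~\ref{two}. By \eqref{big} and Proposition~\ref{polytope}(2), for every $(t,c)\in M$ some coordinate of $c$ vanishes. The divisors given by the maximal vertices are pullbacks from $Y$, and the image of $B$ in $Y$ consists of $L$, $E$ and $L'$. So one of $c(L)$, $c(E)$, $c(L')$ vanishes.

Thus $M$ is covered by the closed subsets
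\[
M_0=\{c(L)=0\}\cup\{c(L')=0,\ t\le t_0\},\qquad
M_1=\{c(E)=0\}\cup\{c(L')=0,\ t\ge t_0\}.
\]
The first contains the fiber over $0$, and the second contains the fiber over $1$. Hence they have a common point $(t,c)$. Replace $c$ by a vertex of the smallest face containing it, and let $D$ be the corresponding admissible divisor.

We claim that $D$ contains neither $L$ nor $E$. This is clear if $c(L')>0$. Let $c(L')=0$, so that $t\ne t_0$. Recall that the components of $B$ in $D$ form a chain. If $t<t_0$, then $c(E)=0$, and $D$ contains a component of $B-L$ between $E$ and $L'$; so $L\not\subset D$. If $t>t_0$, then $c(L)=0$, and $D$ contains a component of $B-E$ between $L'$ and $L$; so $E\not\subset D$.

In Section~\ref{cylinders} we may therefore take $T_0=L$, and then $\Gamma=E$. An interior component of $F_0$ meeting $E$ would be a $(-1)$-curve disjoint from $T$, which is impossible. By Proposition~\ref{chart}(4) all points of $E\setminus\{s\}$ are good.

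\subsection{Lines of kind (b) for $n=5$}
The line $E$ is negative on $Y$, so $Y$ has Picard rank at least~2. Hence $Y$ is a cubic surface and $s$ is its only singular point. By \cite{BW} such a surface is unique and contains three lines. We may write it as
\[
z(uw-t^2+z^2)=u^3,
\]
with the lines $L=\{z=u=0\}$ and $\{u=0,\ t=\pm z\}$. As $3L\sim-K_Y$ is ample, we may assume that $E=\{u=0,\ t=z\}$. Let $E'$ be the third line. On $Y$ we have $E^2=E'^2=-1/6$ and $E\cdot E'=5/6$.

Suppose that $H\cdot E\ge H\cdot E'$. Then $H\sim_\QQ\alpha L+\beta E'$ with $\alpha>0$ and $\beta\ge0$. The surface $Y\setminus L$ is the smooth quadric $uw'=t^2-1$, where $w'=w-u^2$. The surface $Y\setminus(L\cup E')$ is the plane with coordinates $u$ and $(t-1)/u$. Both are flexible \cite{AKZ}, both contain $E\setminus\{s\}$, and one of them is $H$-polar. So all points of $E\setminus\{s\}$ are good.

Suppose that $H\cdot E<H\cdot E'$. Contracting $E,e_5,\dots,e_1$ maps $\tY$ onto $\PP^2$. If $l$ is the class of a line in $\PP^2$, then $H\sim_\QQ-\mu K_{\tY}+\lambda l$ with $\mu,\lambda>0$. The plane $w=3u-3z$ avoids $s$ and cuts out the cuspidal cubic $C=\{zt^2=(z-u)^3\}$. Its image in $\PP^2$ is a cuspidal cubic, and $\tY$ is obtained by six blowups along it at one smooth point. Let $l_0\subset\PP^2$ be the cuspidal tangent. Choose coordinates $\xi,\eta$ on $\PP^2\setminus l_0\cong\A^2$ in which the cubic is $\{\eta=0\}$ and the blown up point is the origin. Then the complement of $\mu C+\lambda l_0$ in $Y$ is the toric surface $\eta\zeta=\xi^6$, which is flexible \cite{AKZ}. So a general point of $E$ is good. The automorphisms $(t,w)\mapsto(t+au,\ w+2at+a^2u)$, $a\in\K$, preserve the class of $H$ and act transitively on $E\setminus\{s\}$. Hence all these points are good.

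\subsection{Lines of kind (c)}\label{inner}
The divisor $\Phi=e_1+2e_2+e_3+2E$ is a fiber of a conic bundle on $\tY$. If $n\ge4$, let $\sigma=e_4$ and take a cycle $B=Z+C$ from Section~\ref{general}. If $n=3$, let $\sigma$ be a negative section of the conic bundle; it exists because there is a reducible fiber. It is a line, and by symmetry we may assume that it meets $e_3$. Take $B=Z_\sigma+C$. In both cases $\sigma$ is a section, $C^2\ge0$, and the cycle is
\[
C,\ e_1,\ e_2,\ e_3,\ \sigma\qquad\text{or}\qquad C,\ e_1,\ e_2,\ e_3,\ \sigma,\ f,
\]
where $f$ is a $(-2)$-curve. The chain $C+e_1$ supports a big divisor. Let $D$ be an admissible divisor on $\tY$ with the largest multiplicity along $\sigma$. It contains all components of $B$ except $C$. By maximality, its components other than $\sigma$ do not support a big divisor.

We show that for $D$ or for $D^+$ one of the two fibrations of Section~\ref{cylinders} has the following property:
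\begin{equation}\label{position}
T_0=C,\quad\Gamma=e_1,\quad e_2,E\subset F_0,\quad\text{and}\quad e_2^2=-2,\ E^2=-1\text{ on }W.
\end{equation}

\emph{Case $E\subset D$.} Then $D$ contains the fiber $\Phi$, so all its components except $\sigma$ lie in fibers of the conic bundle. Reading $T$ from $e_1$, we get this conic bundle, with $\Sigma=\sigma$. The divisor $D^+$ contains $\sigma$, and hence $e_1,e_2,e_3$, but it does not contain all of $\Phi$. So $E\not\subset D^+$. The chain of $D^+$, read from the other end, begins with a whole fiber of the same conic bundle. Its fiber $F_0$ is $\Phi$, and \eqref{position} holds.

\emph{Case $E\not\subset D$.} We begin with two observations.

First, no interior component of $D$ meets $E$ or $e_2$. Such a component would be a line $L$ with $L\cdot\Phi\ge2$. Then $L+\Phi$ has degree~3 and self-intersection $\ge3$, so $L+\Phi\equiv-K_{\tY}$ by the Hodge index theorem. It follows that $L$ is disjoint from $B-C$. So $L$ meets $C$, which is impossible for an interior component of $D$. Thus $E^2=-1$ and $e_2^2=-2$ on $W$.

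Second, if an interior line $L$ meets $e_3$, then $n=3$ and $f$ is absent. Indeed, for $n\ge4$ the conic $\Phi'=e_2+2e_3+e_4+2L$ satisfies $\Phi\cdot\Phi'\ge3$. Then $\Phi+\Phi'$ has degree~4 and self-intersection $\ge6$, contrary to the Hodge index theorem. If $n=3$ and $f$ is present, then the roots $e_1,e_2,e_3,f,\sigma-L$ span a system $A_3+A_2$.

Let $T'$ be the chain $\sigma$, respectively $\sigma+f$, on $W$, before any node is blown up. Suppose that $T'$ is negative definite. The chain $e_1+e_2+e_3$ on $W$ is negative semidefinite, so $e_1^2,e_3^2\in\{-1,-2\}$. If $e_3^2=-1$, then by the second observation $T'=\sigma$ and $\sigma^2=-1$. If $e_3^2=-2$, then $f$ is present and $(\sigma^2,f^2)=(-1,-2)$. Indeed, otherwise $T$ has negative ends and all its other components are $(-2)$-curves, so it is negative semidefinite. In either case, reading $T$ from the end of $T'$, we find that $F_\infty$ is supported on $T'+e_3$ and $\Sigma=e_2$. But then the $(-1)$-curve $E$ lies in a fiber other than $F_0$ and $F_\infty$, and such fibers are irreducible.

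Hence $T'$ is not negative definite. Reading $T$ from the end of $T'$, we reach the section $\Sigma$ at $e_3$ or earlier. No node on $e_2$ is blown up, and \eqref{position} holds.

\smallskip
It remains to derive from \eqref{position} that every point $p\in E\setminus\{s\}=E\cap U$ is good. Suppose first that no interior component of $F_0$ meets $e_1$. Intersecting $\Div z$ with $e_1$ gives $\ord_{e_2}z=-1$. The only component of $F_0$ that meets $E$ is $e_2$, because $E$ meets no interior $(-2)$-curve, and two intersecting $(-1)$-curves form a whole fiber. Intersecting $\Div z$ with $E$ therefore gives $\ord_Ez=-1$, and Proposition~\ref{chart}(4) applies.

Otherwise an interior $(-1)$-curve $G\subset F_0$ meets $e_1$. The chain $G+e_1+e_2+E$ is not negative definite, so it is the whole fiber. Contracting $G,e_1,e_2$, we see that $U\setminus G$ is a plane. Choose coordinates $x,y$ on it such that $E=\{x=0\}$, $\Sigma=\{y=\infty\}$ and $p=(0,0)$. The curve $e_2$ is obtained by blowing up $x=1/y=0$. The curve $e_1$ is obtained by blowing up a point $xy=a\ne0$ of $e_2$, and $G$ by blowing up a point $y(xy-a)=b$ of $e_1$. If $y$ is replaced by $y_1=y-\lambda$, then $a$ is unchanged and $b$ becomes $b_1=b-\lambda a$. Put
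\[
\rho=1/y_1,\qquad g=y_1\bigl(y_1(xy_1-a)-b_1\bigr),\qquad\text{so that}\qquad x=a\rho+b_1\rho^2+g\rho^3 .
\]
These are coordinates on the chart of the last blowup that contains $G\cap U$. Hence $g$ is regular on $U$, and $U\cap\{g\ne0\}=\Spec\K[g^{\pm1},\rho]$ is an $H$-polar cylinder. For general $\lambda$ we have $g(p)=\lambda(b-2a\lambda)\ne0$. The fiber of this cylinder through $p$ contains points with $x\ne0$, so $p$ is good. This completes the proof of Theorem~\ref{main}.

\section{Singular del Pezzo surfaces of degree 1 and 2}
By Theorem~\ref{obstruction}, only surfaces whose singularities are of type~A can have flexible cones. By \cite[Theorem~1.5]{CPW}, the anticanonical cone over such a surface of degree $d\le2$ admits a non-trivial $\G_a$-action exactly when there is a point of type $A_n$ with $d(n+1)>4$.

\begin{theorem}\label{low}
Let $Y$ be a del Pezzo surface of degree $d\le2$ whose singularities are of type~A. The cones $\AffCone_HY$ are generically flexible for all ample $H$ if and only if $Y$ has a point of type $A_n$ with $d(n+1)>4$.
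\end{theorem}
\begin{proof}
Necessity follows from the result just quoted. Let $Z=e_1+\dots+e_n$ be the chain over such a point. The class $C=-K_{\tY}-Z$ is effective, has degree $d$ and self-intersection $d-2$, and is non-negative on all $(-2)$-curves.

Let $d=2$, so that $n\ge2$. The Hodge index theorem gives $L\cdot Z\le1$ for every $(-1)$-curve $L$. So $C$ is nef and defines a conic bundle. For a general fiber $C$ the divisor $B=Z+C$ is a cycle, and $C+e_n\subset B-e_1$ supports a big divisor.

Let $d=1$, so that $n\ge4$. Write $C\sim L+\Delta$, where $L$ is a $(-1)$-curve with $C\cdot L<0$ and $\Delta$ is a sum of $(-2)$-curves. The equality $-1=L^2=-1-2C\cdot\Delta+\Delta^2$ forces $\Delta=0$. So $B=Z+L$ is a cycle, and $e_n+L+e_1+e_2\subset B-e_3$ supports a big divisor.

In both cases Proposition~\ref{polytope}(3) gives an admissible divisor. It remains to apply Proposition~\ref{chart}(1) and Theorem~\ref{criterion}.
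\end{proof}

We have not proved that the cones in Theorem~\ref{low} are flexible. The argument of Section~\ref{negative} needs an anticanonical cycle containing three lines, and there is none in degree $\le2$. We leave open whether these cones are flexible for every polarization.

\end{document}
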